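# Short proofs of existence and nonexistence of self-similar coagulation profiles in homogeneity one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonacini, Niethammer and Velázquez proved that, for a class of kernels of homogeneity one, Smoluchowski's equation has a self-similar mass profile with tail $x^{-1-\rho}$ for every small $\rho>0$. Under a sign condition they also proved that there is no profile for large $\rho$. We give short, self-contained proofs of both theorems. For existence, we write the equation exactly as a logistic equation with a bounded nonlocal coefficient and apply the contraction principle to that coefficient. Positivity is then automatic, and one identity gives both tails. For nonexistence, a single truncated moment replaces the duality argument and gives an explicit threshold under a weaker hypothesis.

## 1. Introduction

Throughout, $K:[0,\infty)^2\to[0,\infty)$ is continuous, symmetric and homogeneous of degree one. Self-similar solutions of Smoluchowski's coagulation equation have mass density $e^{-b\tau}g(xe^{-b\tau})$ at time $\tau$. We study the profile equation with unit mass,

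$$
b\,x\,g(x)=\int_0^x\!\int_{x-y}^\infty \frac{K(y,z)}{z}\,g(y)g(z)\,dz\,dy,\qquad \int_0^\infty g=1,\qquad b=\frac{1+\rho}{\rho}. \tag{1}
$$

### Known results

For $K=y+z$, explicit profiles exist for $0<\rho\le1$; see Bertoin [1] and Menon and Pego [6]. General kernels with $K(1,0)>0$ were studied formally by van Dongen and Ernst [4]. Herrmann, Niethammer and Velázquez [5] conjectured that they also have a one-parameter family of profiles.

Bonacini, Niethammer and Velázquez proved existence for small $\rho$ [2, Theorem 1.1] and nonexistence for large $\rho$ [2, Theorem 1.2]. They adapted their existence method to homogeneity less than one in [3]. I know of no other proofs of the two theorems of [2].

### The theorems

For existence we assume, as in [2], that

$$
|K(1,\xi)-1|\le K_0\,\xi^\alpha\qquad(0\le\xi\le1) \tag{2}
$$

for some $K_0,\alpha>0$. Decreasing $\alpha$ preserves (2), so we take $\alpha\le1$.

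**Theorem 1.** *Assume (2). There is $\rho_*>0$, depending only on $K_0$ and $\alpha$, such that for every $\rho\in(0,\rho_*)$ problem (1) has a positive solution $g\in C^1((0,\infty))$ for which*

$$
\lim_{x\to0}x^{\frac1{1+\rho}}g(x)\qquad\text{and}\qquad\lim_{x\to\infty}x^{1+\rho}g(x)
$$

*exist and lie in $(0,\infty)$. Up to the dilations $g\mapsto a\,g(a\,\cdot)$, it is the only positive $C^1$ solution with $|(xg)'|\le\frac\alpha4\,g$.*

This contains [2, Theorem 1.1], where the two asymptotic relations are written with the constant factors suppressed.

As in [2], a *weak solution* of (1) is a probability measure $g$ on $[0,\infty)$ such that, for all $\theta\in C_c([0,\infty))$,

$$
b\int x\theta(x)\,g(dx)=\iint H_\theta(y,z)\,g(dy)\,g(dz),\qquad H_\theta(y,z)=\frac{K(y,z)}{z}\int_y^{y+z}\theta(x)\,dx. \tag{3}
$$

Here $H_\theta$ is extended continuously to $z=0$. The Dirac mass $\delta_0$ is always a weak solution.

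**Theorem 2.** *Assume that $K(1,0)=1$ and that, for some $k_0>0$ and $k_1\ge0$,*

$$
K(1,\xi)\ge\max\{k_0,\;1-k_1\xi\}\qquad(\xi\ge0). \tag{4}
$$

*Let $p\ge\max\{3,\,1+2k_1/k_0\}$ be an integer. If $\rho>p/k_0$, then $\delta_0$ is the only weak solution of (1).*

This contains [2, Theorem 1.2], which assumes $K(1,\xi)\ge k_0$ and $(K(1,\xi)-1)/\xi^\alpha\to\beta_0>0$ as $\xi\to0$, with $0<\alpha<1$. Indeed, these assumptions give $K(1,0)=1$ and $K(1,\xi)\ge1$ on some interval $[0,\xi_0]$, so (4) holds with $k_1=1/\xi_0$.

### What is new

The main contribution is the proofs.

The existence proof in [2] has four stages:

1. a contraction for a signed perturbation of an explicit profile, in a space with non-optimal decay;
2. an induction on difference quotients;
3. a continuation argument giving $|xg'|\le Cg$ and positivity;
4. a second series of remainder estimates giving the tail at infinity.

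We work from the start with densities whose logarithm is Lipschitz in $\log x$, and we do not linearize. This removes stages 2 and 3. A single kernel computation, (8) below, supplies both the contraction and the two tails.

The nonexistence proof in [2] uses decay estimates at zero and infinity, regularity of weak solutions, a compactness argument, and an iterated family of subsolutions of a dual evolution equation. We use one explicit test function and need no prior information about $g$. The weaker hypothesis (4) and the explicit threshold are by-products.

Several ideas come from earlier work. The logarithmic variables are those of [5], and the logistic equation appears as the leading-order problem in [2]. The bound $|xg'|\le Cg$, which motivates our class of densities, is obtained after the construction in [2, Lemma 4.2]. Lemma 3(a) is a quantitative form of the formal tail computation in [5, §2.2]. Section 3 extends the moment identity noted for the additive kernel in [5, §2.1]. The exponentially weighted norm is Bielecki's classical device. No result of these papers is used in the proofs.

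## 2. Existence

### 2.1. An exact logistic form

Put

$$
G(t)=e^tg(e^t),\qquad F(t)=\int_{-\infty}^tG,\qquad \delta=\frac\alpha4 .
$$

Call $G$ *admissible* if it is a positive probability density on $\mathbb R$ and $\log G$ is $\delta$-Lipschitz. In this section we write $y=e^u$ and $z=e^v$. By homogeneity, (1) becomes

$$
bG(t)=\iint_{y<1<y+z}\frac{K(y,z)}{z}\,G(t+u)G(t+v)\,du\,dv .
$$

Interchange $u$ and $v$ in the part of the integral where $z>y$, so that $z$ is always the smaller variable. Then split off

$$
F(t)(1-F(t))=\iint_{z<1<y}G(t+u)G(t+v)\,du\,dv .
$$

What remains is an integral over $v<0$ with the kernel

$$
k(u,v)=\begin{cases}
K(y,z)\left(\frac1y+\frac1z\right), & \max\{z,1-z\}<y<1,\\[3pt]
K(1,z/y)-1, & z<1<y,\\[3pt]
0,&\text{otherwise.}
\end{cases}
$$

Define

$$
Q[G](t)=\int_{-\infty}^0 G(t+v)\left(\int_{\mathbb R}k(u,v)\,\frac{G(t+u)}{G(t)}\,du\right)dv. \tag{5}
$$

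For admissible $G$ this integral converges absolutely, by (8) below, and (1) is equivalent to

$$
\bigl(b-Q[G]\bigr)\,F'=F(1-F). \tag{6}
$$

Note that the operator $Q$ does not depend on $b$.

### 2.2. From the density to the coefficient

For $\varepsilon\ge0$ put

$$
\|f\|_\varepsilon=\sup_{t\in\mathbb R}e^{-\varepsilon|t|}|f(t)|,\qquad m_\varepsilon(G)=\int_{\mathbb R}e^{\varepsilon|t|}G(t)\,dt .
$$

**Lemma 3.** *There is $A\ge1$, depending only on $K_0$ and $\alpha$, such that the following hold for all admissible $G,G_1,G_2$.*

(a) *$|Q[G]|\le A$ and $|Q[G]-F|\le AG$.*

(b) *For $0\le\varepsilon\le\delta$,*
$$\|Q[G_1]-Q[G_2]\|_\varepsilon\le A\,\max_i m_\varepsilon(G_i)\,\|\log G_1-\log G_2\|_\varepsilon .$$

(c) *$Q[G]$ is $A$-Lipschitz.*

*Proof.* All constants depend only on $K_0$ and $\alpha$. Admissibility gives

$$
e^{-\delta|u|}\le \frac{G(t+u)}{G(t)}\le e^{\delta|u|}. \tag{7}
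$$

Fix $v<0$, so that $z\le z^\alpha<1$. For $u>0$, (2) gives $|k|\le K_0z^\alpha e^{-\alpha u}$. Hence $\int_0^\infty|k|e^{2\delta u}\,du=O(z^\alpha)$.

For $u<0$, the kernel vanishes unless $y\in(\max\{z,1-z\},1)$. This interval has length $\min\{z,1-z\}=z(1+O(z))$. On it $y>\frac12$, so $z/y\le\min\{1,2z\}$ and $|u|\le(1-y)/y\le2z$. There we thus have $G(t+u)/G(t)=1+O(z)$ and

$$
k\,du=K\Bigl(1,\frac zy\Bigr)\Bigl(1+\frac zy\Bigr)\frac{dy}{z}=\bigl(1+O(z^\alpha)\bigr)\frac{dy}{z}.
$$

Adding the two ranges of $u$, we obtain, uniformly in $t$ and $v<0$,

$$
\int_{\mathbb R}|k(u,v)|\,e^{2\delta|u|}\,du\le C,\qquad
\left|\int_{\mathbb R}k(u,v)\frac{G(t+u)}{G(t)}\,du-1\right|\le Ce^{\alpha v}. \tag{8}
$$

(a) The first bound in (8), with (7), gives $|Q[G]|\le C$. The second gives

$$
|Q[G](t)-F(t)|\le C\int_{-\infty}^0e^{\alpha v}G(t+v)\,dv\le\frac{C}{\alpha-\delta}\,G(t).
$$

(b) Let $\eta=\|\log G_1-\log G_2\|_\varepsilon$ and $W_i=G_i(t+u)G_i(t+v)/G_i(t)$. Then $W_i\le e^{\delta|u|}G_i(t+v)$, and

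$$
|\log W_1-\log W_2|\le\eta\bigl(e^{\varepsilon|t+u|}+e^{\varepsilon|t+v|}+e^{\varepsilon|t|}\bigr)\le3\eta\,e^{\varepsilon|t|}e^{\delta|u|}e^{\varepsilon|t+v|}.
$$

Since $|W_1-W_2|\le(W_1+W_2)\,|\log W_1-\log W_2|$, the first bound in (8) gives

$$
|Q[G_1](t)-Q[G_2](t)|\le\iint|k|\,|W_1-W_2|\,du\,dv\le3C\eta\,e^{\varepsilon|t|}\bigl(m_\varepsilon(G_1)+m_\varepsilon(G_2)\bigr).
$$

(c) The operator $Q$ commutes with translations. Applying (b) with $\varepsilon=0$ to $G$ and $G(\cdot+h)$ gives $|Q[G](t+h)-Q[G](t)|\le A\delta|h|$. ∎

### 2.3. From the coefficient to the density

Set $\rho_*=\alpha/(60A)$ and let $\rho<\rho_*$, so that $b>60A/\alpha$. Fix $\varepsilon=1/(3b)$, which is less than $\delta$. The set

$$
X=\{q:\mathbb R\to[-A,A]\ :\ q\text{ is $A$-Lipschitz}\}
$$

is complete under $\|\cdot\|_\varepsilon$, because its defining conditions pass to pointwise limits. Every $q\in X$ satisfies $b/2\le b-q\le3b/2$.

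For $q\in X$, the logistic equation $(b-q)F'=F(1-F)$ with $F(0)=\frac12$ has the unique solution

$$
F=\frac1{1+e^{-L}},\qquad L(t)=\int_0^t\frac{ds}{b-q(s)}.
$$

Define $S[q]=F'$. This is a positive probability density.

**Lemma 4.** *For $q,q_1,q_2\in X$, the density $S[q]$ is admissible, $m_\varepsilon(S[q])\le4$, and*

$$
\|\log S[q_1]-\log S[q_2]\|_\varepsilon\le\frac{14}{b}\,\|q_1-q_2\|_\varepsilon .
$$

*Proof.* We have

$$
\log S[q]=-\log(b-q)-2\log\bigl(2\cosh(L/2)\bigr). \tag{9}
$$

The right side is $\frac2b$-Lipschitz in the value of $q$ and $1$-Lipschitz in the value of $L$. Since $0<L'\le2/b$, the Lipschitz constant of $\log S[q]$ is at most $(2A+2)/b\le\delta$.

Next, $S[q]\le L'e^{-|L|}$ and $|L(t)|\ge2\varepsilon|t|$. Hence $m_\varepsilon(S[q])\le\int_{\mathbb R} L'e^{-|L|/2}\,dt=4$.

Finally,

$$
|L_1(t)-L_2(t)|\le\frac4{b^2}\,\|q_1-q_2\|_\varepsilon\int_0^{|t|}e^{\varepsilon s}\,ds\le\frac{12}{b}\,\|q_1-q_2\|_\varepsilon\,e^{\varepsilon|t|},
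$$

and the last assertion follows from (9). ∎

### 2.4. Proof of Theorem 1

**Existence and uniqueness.** By Lemmas 3 and 4, $Q\circ S$ maps $X$ into itself, with Lipschitz constant at most $A\cdot4\cdot14/b<1$. Let $q$ be its unique fixed point. Then $G=S[q]$ is admissible and solves (6). So $g(x)=G(\log x)/x$ is a positive solution of (1).

Conversely, translate any admissible solution $G$ of (6) so that $F(0)=\frac12$. Then $Q[G]\in X$, and (6) says that $G=S[Q[G]]$. Thus $Q[G]$ is the fixed point. Since $G'/G=(xg)'/g$ at $x=e^t$, this is the stated uniqueness.

**Both tails.** By (6),

$$
\frac{d}{dt}\log\frac{e^{-t}F^{\,b}}{(1-F)^{b-1}}=\frac{(b-F)F'}{F(1-F)}-1=\frac{q-F}{b-q}.
$$

Lemma 3(a) gives $|q-F|\le AG$, so the right side is integrable on $\mathbb R$. Hence $e^{-t}F^b/(1-F)^{b-1}$ has finite positive limits at $\pm\infty$. So there are constants $c_\pm\in(0,\infty)$ with

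$$
e^{-t/b}F(t)\to c_-\quad(t\to-\infty),\qquad e^{t/(b-1)}\bigl(1-F(t)\bigr)\to c_+\quad(t\to+\infty).
$$

The function $G=F(1-F)/(b-q)$ tends to $0$ at both ends, and hence so does $q-F$. Therefore

$$
e^{-t/b}G(t)\to\frac{c_-}{b}\quad(t\to-\infty),\qquad e^{t/(b-1)}G(t)\to\frac{c_+}{b-1}\quad(t\to+\infty).
$$

Since $1-\frac1b=\frac1{1+\rho}$ and $\frac1{b-1}=\rho$, these are the two limits in the theorem.

**Differentiability.** We have $F\in C^1$ and $bG=F(1-F)+qG$, so it suffices to show that $qG\in C^1$. By (5),

$$
q(t)G(t)=\iint\Phi_t\,du\,dv,\qquad\Phi_t(u,v)=k(u,v)\,G(t+u)\,G(t+v).
$$

By (7) and (8), $\Phi_t\in L^1(\mathbb R^2)$ and $|\Phi_{t+h}-\Phi_t|\le(e^{2\delta|h|}-1)|\Phi_t|$. Thus $t\mapsto\Phi_t$ is continuous into $L^1(\mathbb R^2)$.

Let $\ell\in L^\infty(\mathbb R)$ be the a.e. derivative of $\log G$. By Fubini's theorem, $qG$ is an indefinite integral of

$$
\iint\Phi_t(u,v)\bigl(\ell(t+u)+\ell(t+v)\bigr)\,du\,dv=\iint\Phi_t(u-t,v-t)\bigl(\ell(u)+\ell(v)\bigr)\,du\,dv .
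$$

The last expression is continuous in $t$, because translation is continuous in $L^1(\mathbb R^2)$. Hence $G$ and $g$ are $C^1$. ∎

## 3. Nonexistence

If $g$ had a finite $p$-th moment, the next lemma would follow at once from (3) with $\theta=x^{p-1}$. A truncation removes the need for that assumption.

**Lemma 5.** *Suppose that $K(1,0)=1$ and that, for some $p\ge1$ and $0<c\le1/p$,*

$$
K(y,z)\,\frac{(y+z)^p-y^p}{pz}\ge y^p+cz^p\qquad(y,z>0). \tag{10}
$$

*If (1) has a weak solution $g\ne\delta_0$, then $b\ge1+c$.*

*Proof.* By monotone convergence, (3) holds for every continuous $\theta\ge0$. Fix $R>0$ and $0<\varepsilon<\frac12$, and put

$$
w(x)=\min\{x,R\}^p,\qquad\theta(x)=\frac{w(x)}{x},\qquad\lambda_\varepsilon=(1-\varepsilon)\min_{0\le s\le\varepsilon}K(1-s,s).
$$

Then $\theta$ extends continuously to $0$, we have $\lambda_\varepsilon\le1$, and $\lambda_\varepsilon\to1$ as $\varepsilon\to0$. We claim that for all $y,z\ge0$,

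$$
H_\theta(y,z)\ge\lambda_\varepsilon\Bigl(w(y)\mathbf 1_{z\le\varepsilon R}+c\,w(z)\mathbf 1_{y\le\varepsilon R}\Bigr). \tag{11}
$$

If $y+z\le R$, this follows from (10), extended to the axes by continuity.

If $y+z>R$, at most one of the indicators is nonzero, and we may assume that one is. Then $\min\{y,z\}/(y+z)\le\varepsilon$, so symmetry and homogeneity give $(1-\varepsilon)K(y,z)\ge\lambda_\varepsilon(y+z)$. There are two cases.

- If $z\le\varepsilon R$, use $\theta\ge w(y)/(y+z)$ on $[y,y+z]$. This gives $H_\theta\ge\lambda_\varepsilon w(y)$.
- If $y\le\varepsilon R$, use $\int_y^{y+z}\theta\ge\int_{\varepsilon R}^Rx^{p-1}\,dx\ge(1-\varepsilon)\,c\,w(z)$. This gives $H_\theta\ge\lambda_\varepsilon c\,w(z)$.

This proves (11). Inserting it into (3) gives

$$
b\int w\,dg\ \ge\ \lambda_\varepsilon\,(1+c)\,g\bigl([0,\varepsilon R]\bigr)\int w\,dg .
$$

The integral $\int w\,dg$ is finite because $w$ is bounded, and positive because $g\ne\delta_0$. Cancel it, let $R\to\infty$, and then let $\varepsilon\to0$. ∎

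**Proof of Theorem 2.** Besides the two bounds in (4), we have $K(1,\xi)=\xi K(1,1/\xi)\ge k_0\xi$ for $\xi>0$. Since $p\ge3$, we can keep three terms of the binomial expansion and apply one of these bounds to each:

$$
\begin{aligned}
K(1,\xi)\,\frac{(1+\xi)^p-1}{p\xi}&\ge K(1,\xi)\Bigl(1+\frac{p-1}{2}\,\xi+\frac{\xi^{p-1}}{p}\Bigr)\\
&\ge(1-k_1\xi)+k_0\,\frac{p-1}{2}\,\xi+\frac{k_0}{p}\,\xi^p\ \ge\ 1+\frac{k_0}{p}\,\xi^p .
\end{aligned}
$$

With $\xi=z/y$, this is (10) for $c=k_0/p$. Also $c\le1/p$, since $k_0\le K(1,0)=1$. By Lemma 5, a weak solution other than $\delta_0$ forces $1/\rho=b-1\ge k_0/p$. ∎

**Remark.** If $K(1,0)=1$ and $K(y,z)\ge y+z$, then (10) holds with $p=c=1$, so there is no nontrivial profile for $\rho>1$. This applies to the shear-flow kernel $(y^{1/3}+z^{1/3})^3$. For the additive kernel the bound is sharp, by [1, 6].

## References

[1] J. Bertoin, *Eternal solutions to Smoluchowski's coagulation equation with additive kernel and their probabilistic interpretations*, Ann. Appl. Probab. 12 (2002), 547–564.

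[2] M. Bonacini, B. Niethammer and J. J. L. Velázquez, *Self-similar solutions to coagulation equations with time-dependent tails: the case of homogeneity one*, arXiv:1612.06610.

[3] M. Bonacini, B. Niethammer and J. J. L. Velázquez, *Self-similar solutions to coagulation equations with time-dependent tails: the case of homogeneity smaller than one*, arXiv:1704.08905.

[4] P. G. J. van Dongen and M. H. Ernst, *Scaling solutions of Smoluchowski's coagulation equation*, J. Stat. Phys. 50 (1988), 295–329.

[5] M. Herrmann, B. Niethammer and J. J. L. Velázquez, *Instabilities and oscillations in coagulation equations with kernels of homogeneity one*, arXiv:1606.09405.

[6] G. Menon and R. L. Pego, *Approach to self-similarity in Smoluchowski's coagulation equations*, Comm. Pure Appl. Math. 57 (2004), 1197–1232.
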